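\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\tr}{\mathrm{Tr}}

\title[A short proof of Johnston's theorems]{A short proof of Johnston's theorems on the integers of absolutely abelian number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An extension $L/K$ with $L/\Q$ abelian is called Leopoldt if the ring of integers of $L$ is free over the associated order. Johnston proved that all such extensions are Leopoldt when $K$ is a compositum, over distinct primes, of cyclotomic fields of prime power conductor and maximal real subfields of those of odd conductor. We give a short elementary proof of this theorem and of his two theorems in prime power conductor, and we recover his explicit generators. The proof splits the cyclotomic integers into pieces of rank one that are permuted by the Galois group. It does not use the theorems of Leopoldt and of Byott \& Lettl, but obtains them as special cases.
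\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Given a Galois extension of number fields $L/K$ with group $\Gamma$, the elements of the group algebra that preserve the ring of integers $\OO_L$ form the associated order
$$ \A_{L/K} = \{ \lambda \in K[\Gamma] \, : \, \lambda \OO_L \subseteq \OO_L \}. $$
The basic question is whether $\OO_L$ is free over this order. Leopoldt \cite{leopoldt} showed that it is whenever $K=\Q$ and $\Gamma$ is abelian, and Lettl \cite{lettl-global} later shortened the proof. We are concerned with the relative problem in which $L$ is still abelian over $\Q$, and we use the terminology of \cite{johnston}.

\begin{definition}
Let $K \subseteq L$ be number fields that are abelian over $\Q$. We call $L/K$ \emph{Leopoldt} if $\OO_L$ is free over $\A_{L/K}$. We call $K$ \emph{Leopoldt} if this holds for all such $L$.
\end{definition}

Let $\zeta_n$ be a primitive $n$-th root of unity, let $\Q^{(n)}=\Q(\zeta_n)$, and let $\Q^{(n)+}$ be its maximal real subfield. Following work of Chan \& Lim \cite{cl} and Bley \cite{bley}, Byott \& Lettl \cite{byott-lettl} proved that every $\Q^{(n)}$ is Leopoldt. Johnston \cite{johnston} went beyond cyclotomic base fields with the three theorems below. Our purpose is to give a short proof of them.

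\begin{theorem}\label{main1}
If $p$ is an odd prime and $L$ lies in a cyclotomic field of $p$-power conductor, then every extension $L/K$ of $p$-power degree is Leopoldt.
\end{theorem}

\begin{theorem}\label{main2}
The extension $\Q^{(p^{r+s})}/\Q^{(p^r)+}$ is Leopoldt for all odd primes $p$ and all $r \geq 1$, $s \geq 0$.
\end{theorem}

\begin{theorem}\label{main3}
For each $p$ in a finite set of primes, let $r_p \geq 0$ and let $K_p$ be $\Q^{(p^{r_p})}$ or $\Q^{(p^{r_p})+}$, the second choice being allowed only for odd $p$. Then the compositum of the fields $K_p$ is Leopoldt.
\end{theorem}

In each case we obtain an explicit generator. For the first two theorems it is the one found in \cite{johnston} (see Theorems \ref{explicit1} and \ref{explicit2}), and the restriction imposed there when $p=3$ is not needed.

Johnston's proof starts from Lettl's local freeness theorem \cite{lettl-local}. It passes through Roiter's Lemma to a divisibility criterion for resolvents, which is verified by induction using Hensel's Lemma and quadratic Gauss sums. For Theorem \ref{main3} it also needs the theorems of Leopoldt and of Chan \& Lim, and a descent by tame traces with a separate argument at the prime $2$.

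We use none of these. Instead we write $\Z[\zeta_n]$ as a direct sum of pieces $\OO_E\theta$, with $\theta$ a root of unity, which the Galois group permutes. Multiplying one piece by $x \in \OO_E$, and its conjugates by the conjugates of $x$, commutes with the Galois group and so defines an element of the associated order. With these elements at hand, one root of unity from each orbit of pieces is enough to generate, and this remains true for all intermediate fields. Section \ref{frames} makes this precise, Section \ref{prime-power} constructs the pieces, and the remaining sections read off the theorems.

Several ingredients are old. Generators made from roots of unity and their traces go back to \cite{leopoldt} and \cite{lettl-global}, and over cyclotomic base fields to \cite{cl}, \cite{bley} and \cite{byott-lettl}. Assembling the general case one prime at a time is the method of \cite{cl}, \cite{byott-lettl} and \cite{johnston}. Integral bases of abelian fields consisting of orbit sums of roots of unity, over $\Q$ and over cyclotomic fields, were constructed by Breuer \cite{breuer} (see also Bosma \cite{bosma}), and our passage to subfields is an orbit sum argument of the same kind. What we add is Proposition \ref{criterion}, in which the field $E$ may be larger than $K$ and may vary from piece to piece. This is what allows $K$ to be non-cyclotomic.

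Besides Galois theory and the normal basis theorem, we assume only the following textbook facts (see \cite{wash} for the first two, and III.2.13 of \cite{ft} for the third).
\begin{itemize}
\item Every abelian number field lies in some $\Q^{(n)}$ (Kronecker--Weber).
\item The ring of integers of $\Q^{(n)}$ is $\Z[\zeta_n]$, and $\Gal(\Q^{(n)}/\Q)=(\Z/n\Z)^{\times}$, where $a$ acts by $\zeta_n \mapsto \zeta_n^a$.
\item If $E_1$ and $E_2$ are linearly disjoint number fields with coprime discriminants, then multiplication gives an isomorphism
\begin{equation}\label{disjoint}
\OO_{E_1} \otimes_{\Z} \OO_{E_2} \cong \OO_{E_1E_2}.
\end{equation}
This applies whenever $E_i \subseteq \Q^{(n_i)}$ with $n_1$ and $n_2$ coprime.
\end{itemize}

\section{From Frames to Freeness}\label{frames}

In this section we prove the criterion for freeness on which all three theorems rest. We begin with a standard observation.

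\begin{lemma}\label{endo}
Let $L/K$ be an abelian extension of number fields with group $\Gamma$.
\begin{enumerate}
\item[(a)] Every $\OO_K[\Gamma]$-linear endomorphism of $\OO_L$ is given by an element of $\A_{L/K}$.
\item[(b)] If $\OO_L=\A_{L/K} \cdot \alpha$, then $\OO_L$ is free over $\A_{L/K}$ with basis $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the normal basis theorem, $L$ is free of rank one over the commutative ring $K[\Gamma]$. Hence every $K[\Gamma]$-linear endomorphism of $L$ is given by an element of $K[\Gamma]$, and (a) follows by extending scalars to $K$. In (b), the map $K[\Gamma] \rightarrow L$, $\lambda \mapsto \lambda\alpha$ is surjective, and so is injective by comparison of dimensions.
\end{proof}

Now let $N/K$ be an abelian extension of number fields with group $G$. By a \emph{line} we mean an additive group $\ell=\OO_E\theta$, where $K \subseteq E \subseteq N$ is a field and $0 \neq \theta \in \OO_N$. We call $\theta$ a \emph{generator} of $\ell$ and $E$ its \emph{field of scalars}. The line determines $E$, which is the set of quotients of elements of $\ell$. Since $E/K$ is normal, $g\ell=\OO_E\,g(\theta)$ for all $g \in G$.

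\begin{definition}
A \emph{frame} for $N/K$ is a finite set $\F$ of lines such that
\begin{enumerate}
\item[(F1)] the sum of the lines in $\F$ is direct;
\item[(F2)] $G$ permutes $\F$; and
\item[(F3)] if $g \in G$ and $\ell \in \F$ satisfy $g\ell=\ell$, then $g$ acts trivially on the field of scalars of $\ell$.
\end{enumerate}
The sum in (F1) is the \emph{span} of $\F$. A \emph{transversal} of $\F$ is a set $\Theta$ obtained by choosing one line from each $G$-orbit and one generator of each chosen line.
\end{definition}

\begin{prop}\label{criterion}
Let $K \subseteq L \subseteq N$, and let $\F$ be a frame for $N/K$ whose span contains $\OO_L$. Then for any transversal $\Theta$ of $\F$, the ring $\OO_L$ is free over $\A_{L/K}$ with basis
$$ \alpha = \sum_{\theta \in \Theta} \tr_{L(\theta)/L}(\theta). $$
\end{prop}

\begin{proof}
Let $M$ be the span of $\F$ and put $H=\Gal(N/L)$. As $\OO_L \subseteq M \subseteq \OO_N$, we have $M^H=\OO_L$. Write $\ell_\theta=\OO_{E_\theta}\theta$ for the chosen line with generator $\theta \in \Theta$. The term of $\alpha$ indexed by $\theta$ is the sum of the distinct $H$-conjugates of $\theta$, so it lies in $\sum_{h \in H} h\ell_\theta$.

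For $\theta \in \Theta$ and $x \in \OO_{E_\theta}$, define an $\OO_K$-linear map $\phi_{\theta,x}:M \rightarrow M$ by
$$ \phi_{\theta,x}(y) =
\begin{cases}
g(x)\,y & \text{if } y \in g\ell_\theta \text{ with } g \in G,\\
0 & \text{if $y$ lies in a line of $\F$ outside the $G$-orbit of } \ell_\theta.
\end{cases} $$
This is well defined by (F1) and (F3). It commutes with every $g' \in G$, because for $y \in g\ell_\theta$ we have $\phi_{\theta,x}(g'(y))=g'g(x)\,g'(y)=g'(\phi_{\theta,x}(y))$. It therefore preserves $M^H=\OO_L$, and by Lemma \ref{endo}(a) we may regard its restriction to $\OO_L$ as an element of $\A_{L/K}$.

By Lemma \ref{endo}(b), it remains to show that each $\beta \in \OO_L$ lies in $\A_{L/K} \cdot \alpha$. Write $\beta=\sum_{\ell \in \F}\beta_\ell$ with $\beta_\ell \in \ell$. Since $H$ fixes $\beta$, we have
\begin{equation}\label{components}
h(\beta_\ell)=\beta_{h\ell} \quad \text{for all } h \in H, \ \ell \in \F.
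\end{equation}
So the sum of the $\beta_\ell$ over any one $H$-orbit is again in $\OO_L$, and we may suppose that $\beta$ is non-zero and supported on a single $H$-orbit. As $\A_{L/K} \cdot \alpha$ is $G$-stable, we may replace $\beta$ by a $G$-conjugate and suppose that this is the $H$-orbit of some $\ell_\theta$. Then $\beta_{\ell_\theta}=x\theta$ with $0 \neq x \in \OO_{E_\theta}$.

Let $H_\theta$ be the stabilizer of $\ell_\theta$ in $H$. It fixes $x\theta$ by (\ref{components}) and it fixes $x$ by (F3), so it fixes $\theta$. Conversely, an element of $H$ that fixes $\theta$ stabilizes $\ell_\theta$. Thus $H_\theta=\Gal(N/L(\theta))$, and
$$ \beta = \sum_{h \in H/H_\theta} h(x)h(\theta)
= \phi_{\theta,x}\bigl(\tr_{L(\theta)/L}(\theta)\bigr)
= \phi_{\theta,x}(\alpha) \in \A_{L/K} \cdot \alpha. \qedhere $$
\end{proof}

\begin{remark}\label{order}
The proof writes every element of $\OO_L$ as a sum of elements $g\phi_{\theta,x}(\alpha)$ with $g \in G$. Since $\alpha$ is a basis, it follows that $\A_{L/K}$ is additively generated by the maps $g\phi_{\theta,x}$. So the associated order is determined as well.
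\end{remark}

\section{Frames of Prime Power Conductor}\label{prime-power}

We next construct frames out of roots of unity. The following notation is in force throughout the section.
\begin{itemize}
\item Let $p$ be any prime, and let $r \geq 1$ and $s \geq 0$.
\item Let $F=\Q^{(p^r)}$ and $N=\Q^{(p^{r+s})}$.
\item Let $K$ be a subfield of $F$ with $p \nmid [F:K]$.
\item Let $G=\Gal(N/K) \subseteq (\Z/p^{r+s}\Z)^{\times}$.
\item Let $\mu_n$ denote the group of $n$-th roots of unity.
\end{itemize}

\begin{prop}\label{basic-frame}
Let $K \subseteq T \subseteq F$, and suppose that $\omega$ generates a normal integral basis of $T/K$. Then the lines
$$ \OO_K\,\delta(\omega) \quad (\delta \in \Gal(T/K))
\qquad \text{and} \qquad
\OO_F\,\xi \quad (\xi \in \mu_{p^{r+s}} \setminus \mu_{p^r}) $$
form a frame for $N/K$. Its span contains $\OO_L$ whenever $K \subseteq L \subseteq N$ and $L \cap F \subseteq T$. In particular, the span is $\OO_N$ if $T=F$.
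\end{prop}

\begin{proof}
The ring $\OO_N$ is the sum of the lines $\OO_F\xi$, one for each of the $p^s$ cosets $\xi\mu_{p^r}$ in $\mu_{p^{r+s}}$. The sum is direct because $[N:F]=p^s$. Thus $\OO_N=\OO_F \oplus W$, where $W$ is the direct sum of the lines belonging to the non-trivial cosets. The group $G$ permutes these lines, and it also permutes the lines $\OO_K\delta(\omega)$, whose sum is direct and equal to $\OO_T$. This gives (F1) and (F2), with span $\OO_T \oplus W$.

Condition (F3) is trivial for the lines $\OO_K\delta(\omega)$. Suppose that $a \in G$ stabilizes $\OO_F\xi$ with $\xi \notin \mu_{p^r}$. Then $\xi^{a-1} \in \mu_{p^r}$, which forces $a \equiv 1 \bmod p$. Hence $a$ has $p$-power order, and so its image in $\Gal(F/K)$ is trivial. This proves (F3).

Finally, if $L \cap F \subseteq T$ and $H=\Gal(N/L)$, then
$$ \OO_L=\OO_F^H \oplus W^H=\OO_{L \cap F} \oplus W^H \subseteq \OO_T \oplus W. \qedhere $$
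\end{proof}

\begin{corollary}\label{full}
There is a frame for $N/K$ with span $\OO_N$ in each of the following cases:
\begin{enumerate}
\item[(a)] $K=F$;
\item[(b)] $K=\Q$ and $r=1$;
\item[(c)] $K=\Q^{(p^r)+}$ and $p$ is odd.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case $p \nmid [F:K]$, so we need only a generator $\omega$ of a normal integral basis of $F/K$. Take $\omega=1$ in (a) and $\omega=\zeta_p$ in (b). In (c), take $\omega=\zeta_{p^r}$. Since $p$ is odd, $\OO_F=\Z[\omega^2]=\OO_K \oplus \OO_K\omega^2$, and multiplying by the unit $\omega^{-1}$ gives $\OO_F=\OO_K\omega^{-1} \oplus \OO_K\omega$.
\end{proof}

The next lemma is needed only to write generators down.

\begin{lemma}\label{transversal}
For $1 \leq k \leq s$, put $m_k=p^{\min(r,k)}$ and let $C_k \subset \Z$ be a set of representatives for the cosets of the image of $G$ in $(\Z/m_k\Z)^{\times}$. Then
$$ \{\omega\} \cup \{ \zeta_{p^{r+k}}^{t} \, : \, 1 \leq k \leq s, \ t \in C_k \} $$
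is a transversal of the frame of Proposition \ref{basic-frame}.
\end{lemma}

\begin{proof}
The lines $\OO_K\delta(\omega)$ form one orbit. For each $k$, the lines $\OO_F\zeta_{p^{r+k}}^{t}$ with $p \nmid t$ correspond bijectively to the classes $t \in (\Z/p^k\Z)^{\times}$, on which $G$ acts by multiplication. As $G$ contains every class congruent to $1$ modulo $p^r$, the orbit of $t$ depends only on $t$ modulo $m_k$. The result follows.
\end{proof}

\section{Composita and the Proof of Theorem \ref{main3}}\label{composita}

Frames belonging to different primes can be multiplied together.

\begin{lemma}\label{product}
Let $n_1$ and $n_2$ be coprime. For $i=1,2$, let $K_i \subseteq N_i=\Q^{(n_i)}$ and let $\F_i$ be a frame for $N_i/K_i$ with span $\OO_{N_i}$ and transversal $\Theta_i$. Then $N_1N_2/K_1K_2$ has a frame with span $\OO_{N_1N_2}$ and transversal $\{\theta_1\theta_2 : \theta_i \in \Theta_i\}$.
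\end{lemma}

\begin{proof}
By (\ref{disjoint}), the ring $\OO_{N_1N_2}=\OO_{N_1} \otimes \OO_{N_2}$ is the direct sum of the groups $\ell_1 \otimes \ell_2$ with $\ell_i \in \F_i$. If $\ell_i=\OO_{E_i}\theta_i$, then (\ref{disjoint}) also shows that $\ell_1 \otimes \ell_2$ is the line $\OO_{E_1E_2}\theta_1\theta_2$. The group
$$ \Gal(N_1N_2/K_1K_2)=\Gal(N_1/K_1) \times \Gal(N_2/K_2) $$
permutes these lines factor by factor, so its orbits are the products of orbits. If $(g_1,g_2)$ stabilizes $\ell_1 \otimes \ell_2$, then each $g_i$ stabilizes $\ell_i$ and so acts trivially on $E_i$. Hence $(g_1,g_2)$ acts trivially on $E_1E_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $K$ be the compositum of the $K_p$, and let $L \supseteq K$ be an abelian number field. By the Kronecker--Weber theorem, $L \subseteq N=\Q^{(n)}$ for some $n=\prod_p p^{n_p}$. Enlarging $n$ if necessary, we may suppose that $n_p \geq \max(r_p,1)$ for each of the given primes. Put $K_p=\Q$ for the other primes dividing $n$.

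By Corollary \ref{full}, each extension $\Q^{(p^{n_p})}/K_p$ has a frame with span $\Z[\zeta_{p^{n_p}}]$. By Lemma \ref{product} and induction on the number of primes, $N/K$ has a frame with span $\OO_N$. So $L/K$ is Leopoldt by Proposition \ref{criterion}.
\end{proof}

\begin{remark}
The resulting generator is $\sum_\theta \tr_{L(\theta)/L}(\theta)$, where $\theta$ runs over the roots of unity $\prod_{p \mid n} \theta_p$ with each $\theta_p$ in the transversal of Lemma \ref{transversal}. No assumption on the ramification of $N/L$ is involved. For example, take $K=\Q$, $L=\Q(\sqrt{2})$ and $N=\Q^{(8)}$, so that $N/L$ is wildly ramified. With $\zeta_8=e^{\pi i/4}$, the transversal is $\{-1,i,\zeta_8\}$ and the generator is $-1+0+\sqrt{2}$.
\end{remark}

\section{Proof of Theorem \ref{main1}}\label{proof1}

Let $L/K$ be as in Theorem \ref{main1}, of degree $p^s$. Since $p$ is odd, $\Gal(\Q^{(p^n)}/\Q^{(p)})$ is cyclic for all $n \geq 1$, so the only subfields of $\Q^{(p^n)}$ containing $\zeta_p$ are the fields $\Q^{(p^j)}$. Hence $F=K(\zeta_p)$ equals $\Q^{(p^r)}$ for some $r \geq 1$. As $[F:K]$ divides $p-1$, we have $L \cap F=K$, and so $N=LF$ equals $\Q^{(p^{r+s})}$. We are thus in the setting of Section \ref{prime-power}. The next result contains Theorem \ref{main1}; compare Theorem 8.2 and Corollary 8.3 of \cite{johnston}.

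\begin{theorem}\label{explicit1}
Let $U$ be the subgroup of order $p-1$ in $(\Z/p^{r+s}\Z)^{\times}$, and let $R_k$ be the set of integers $t \equiv 1 \bmod p$ with $0<t<p^{\min(r,k)}$. Then $\OO_L$ is free over $\A_{L/K}$ with basis
$$ \alpha = 1+\sum_{k=1}^{s} \sum_{t \in R_k} \sum_{u \in U} \zeta_{p^{r+k}}^{ut}. $$
\end{theorem}

\begin{proof}
Freeness follows from Propositions \ref{criterion} and \ref{basic-frame} with $T=K$ and $\omega=1$. It remains to identify the generator.

The group $H=\Gal(N/L)$ has order $[F:K]$, so $H \subseteq U$, and $G=H \times \Gal(N/F)$. Thus $G$ and $H$ have the same image in $(\Z/m_k\Z)^{\times}$. In Lemma \ref{transversal} we may therefore let $C_k$ consist of the products $ut$, with $t \in R_k$ and $u$ running over representatives for $U/H$. Since $U$ embeds in $(\Z/p\Z)^{\times}$, we have $\tr_{L(\theta)/L}(\theta)=\sum_{h \in H}\theta^h$ for every $p$-power root of unity $\theta \neq 1$ in $N$. The generator of Proposition \ref{criterion} is then $\alpha$.
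\end{proof}

\begin{remark}
In this situation $\A_{L/K}$ is the maximal order. Johnston quotes this from \cite{byott-lettl}, but it also follows from Remark \ref{order}. The elements $e_\theta=\phi_{\theta,1}$ are orthogonal idempotents with sum $1$. The ring $e_\theta\A_{L/K}$ is generated by the $\phi_{\theta,x}$ and $\sigma e_\theta$, where $\sigma=1+p^r \in G$ restricts to a generator of $\Gal(L/K)$. For $\theta=1$ this ring is $\OO_K$.

If $\theta$ has order $p^{r+k}$, put $d=p^k/m_k$. Since $(1+p^r)^d-1$ is exactly divisible by $p^{\max(r,k)}$, we have $\sigma^d(\theta)=\rho\theta$ with $\rho$ a root of unity of order $m_k$. Hence $\sigma^de_\theta=\phi_{\theta,\rho}$, and $e_\theta\A_{L/K}$ is a torsion-free quotient of
$$ \OO_F[X]/(X^d-\rho) \cong \Z[\zeta_{p^{\max(r,k)}}]. $$
Such a quotient is zero or the whole ring. So $\A_{L/K}$ is a product of full rings of integers, and is therefore maximal.
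\end{remark}

\section{Proof of Theorem \ref{main2}}\label{proof2}

We keep the notation of Section \ref{prime-power}, now with $p$ odd and $K=\Q^{(p^r)+}$. The next result contains Theorem \ref{main2}; compare Theorem 9.2 of \cite{johnston}.

\begin{theorem}\label{explicit2}
Let $S_k$ be the set of integers $t$ with $0<t<p^{\min(r,k)}$ that are congruent modulo $p$ to one of $1,\ldots,\frac{1}{2}(p-1)$. Then $\OO_N$ is free over $\A_{N/K}$ with basis
$$ \alpha = \zeta_{p^r}+\sum_{k=1}^{s} \sum_{t \in S_k} \zeta_{p^{r+k}}^{t}. $$
\end{theorem}

\begin{proof}
Apply Proposition \ref{criterion} with $L=N$ to the frame of Corollary \ref{full}(c), for which $\omega=\zeta_{p^r}$. The image of $G$ in $(\Z/m_k\Z)^{\times}$ is $\{\pm 1\}$, so we may take $C_k=S_k$ in Lemma \ref{transversal}.
\end{proof}

\end{document}
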